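\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Counting Relative Ends of Thompson's Groups]
{A Direct Count of the Relative Ends of Thompson's Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Farley's theorem that Thompson's groups $F$, $T$,
and $V$ have infinitely many ends relative to the subgroups fixing the left
half of the unit interval pointwise. In each coset graph we write down
infinitely many disjoint infinite sets of vertices, each joined to the rest
of the graph by finitely many edges. The argument treats the three groups
at once and uses no structure theory of ends.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $V$ consists of the bijections $v$ of $[0,1)$ with the
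following property: $[0,1)$ can be cut into finitely many pieces $[p,q)$
with dyadic rational endpoints, on each of which $v(t) = 2^{a}t + b$ for
some integer $a$ and dyadic rational $b$. The elements that induce
homeomorphisms of the circle $\mathbb{R}/\mathbb{Z}$ form the group $T$,
and those that extend to homeomorphisms of $[0,1]$ form the group $F$.
Thus $F \leq T \leq V$. All three groups are finitely generated
\cite{Cannon}.

Napier and Ramachandran \cite{NR} used filtered ends to show that $T$ and
$V$ are not K\"{a}hler groups. Farley simplified the group-theoretic half
of their argument by proving the following theorem about ordinary relative
ends (see Section \ref{secends} for the definition). Here $G_{Y}$ denotes
the subgroup of $G$ that fixes every point of $Y$.

\begin{theorem}[Farley \cite{Farley}] \label{main}
$e(F, F_{[0,1/2]}) = e(T, T_{[0,1/2]}) = e(V, V_{[0,1/2)}) = \infty$.
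\end{theorem}

The only earlier proof that we know is Farley's, which proceeds by
elimination. (We refer throughout to the arXiv version of \cite{Farley}.)
An almost invariant set $A$ of cosets, taken from \cite{iso}, gives at
least two ends by a criterion of Sageev \cite{Sageev}. A generalization of
Hopf's theorem \cite{Hopf}, applied to the covering transformations of the
coset graph, leaves only the values $2$ and $\infty$. If there were two
ends, then the group of covering transformations would be virtually cyclic
by a theorem of Houghton \cite{Houghton}, whereas it contains a copy of $F$
or $V$. This is carried out for $V$ and then transferred to $F$ and $T$.

The observation behind this note is that the translates of $A$ by the
powers of one suitable covering transformation are \emph{pairwise
disjoint}. Each translate therefore contains an end of its own, and the
theorem follows from the definition of the number of ends. The theorems of
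Hopf and Houghton drop out, as do the analysis of the group of covering
transformations and the transfer from $V$ to its subgroups.

Our two lemmas are known, and we include their short proofs.
Lemma \ref{count} is the standard way to count ends with almost invariant
sets; compare \cite{Sageev} and \cite[Section 2.2]{Genevois}.
Lemma \ref{standard} is the reason that $A$ is almost invariant. It goes
back to \cite{iso}, and Hughes \cite[Section 6]{Hughes} gives a version for
groups of local similarities. The only facts used without proof are those
needed to state the theorem: the groups are finitely generated, and the
number of ends is independent of the generating set. We do not treat the
separate result of \cite{Farley}, due to Ken Brown, that $T$ and $V$ have
property FA.

\section{Generalities About Counting Ends} \label{secends}

Let $\Gamma$ be a connected, locally finite graph. A subset of $\Gamma$ is
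\emph{unbounded} if its closure is not compact. The \emph{number of ends}
$e(\Gamma)$ is the supremum, over compact sets $C \subseteq \Gamma$, of the
number of unbounded components of $\Gamma - C$.

Let $G$ be a group with a finite generating set $S = S^{-1}$, and let
$H \leq G$. The \emph{coset graph} has the cosets $Hg$ as vertices, with an
edge from $Hg$ to $Hgs$ for each $s \in S$. It is connected and locally
finite, and $e(G,H)$ denotes its number of ends.

We say that an edge \emph{leaves} a set of vertices if it joins a vertex in
the set to a vertex outside it.

\begin{lemma} \label{count}
Let $A_{0}, A_{1}, \ldots$ be pairwise disjoint infinite sets of vertices
in a connected, locally finite graph $\Gamma$. If only finitely many edges
leave each $A_{k}$, then $e(\Gamma) = \infty$.
\end{lemma}

\begin{proof}
Fix $m$, and let $C$ be the finite set of midpoints of the edges that leave
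at least one of $A_{0}, \ldots, A_{m}$. Deleting a midpoint adds at most
one component, so $\Gamma - C$ has finitely many components. For each
$k \leq m$, some component $U_{k}$ therefore contains infinitely many
vertices of $A_{k}$, and so is unbounded. A path from $A_{k}$ to a vertex
outside $A_{k}$ must meet $C$, so every vertex of $U_{k}$ lies in $A_{k}$.
Hence $U_{0}, \ldots, U_{m}$ are distinct, and $e(\Gamma) > m$.
\end{proof}

\section{A proof that the three pairs have infinitely many ends}

Put $I = [0,1/2)$. We compose maps from right to left. Call a map
$\sigma : I \rightarrow [0,1)$ \emph{standard} if
$$ \sigma(t) = \frac{2t + i}{2^{n}} $$
for some integers $n \geq 0$ and $0 \leq i < 2^{n}$. Such a map is
injective, and it is determined by its image $[i/2^{n}, (i+1)/2^{n})$.

\begin{lemma} \label{standard}
If $v \in V$, then $v\sigma$ is standard for all but finitely many standard
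maps $\sigma$.
\end{lemma}

\begin{proof}
There are finitely many standard maps for each $n$, so we may assume that
$n$ is large. The endpoints of the pieces of $v$ are then multiples of
$2^{-n}$, so $\sigma(I)$ lies in a single piece. If $v(t) = 2^{a}t + b$ on
that piece, then
$$ v\sigma(t) = \frac{2t + j}{2^{n-a}}, \qquad \text{where }
j = i + 2^{n-a}b. $$
Only finitely many pairs $(a,b)$ occur, so for large $n$ we have
$n - a \geq 0$ and $j \in \mathbb{Z}$. Finally, $0 \leq j < 2^{n-a}$
because $v\sigma(0) \in [0,1)$.
\end{proof}

\begin{proposition} \label{big}
If $G$ is finitely generated and $F \leq G \leq V$, then
$e(G, G_{I}) = \infty$.
\end{proposition}

\begin{proof}
Two cosets $G_{I}g$ and $G_{I}h$ are equal exactly when $g^{-1}$ and
$h^{-1}$ agree on $I$. We may therefore identify $G_{I}g$ with the map
$g^{-1}|_{I}$. The vertices of the coset graph are now the restrictions to
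$I$ of the elements of $G$, and the neighbors of a vertex $f$ are the maps
$sf$ with $s \in S$.

We use the following two elements of $F$:
$$
x(t) = \begin{cases}
t/2 & 0 \leq t < 1/2 \\
t - 1/4 & 1/2 \leq t < 3/4 \\
2t - 1 & 3/4 \leq t < 1,
\end{cases}
\qquad
y(t) = \begin{cases}
x(2t)/2 & 0 \leq t < 1/2 \\
t & 1/2 \leq t < 1.
\end{cases}
$$
Note that $y(I) = I$ and that $y^{k}(t) = t/2^{k}$ for $t$ near $0$. For
$k \geq 0$, let
$$ A_{k} = \{ \text{vertices of the form } \sigma y^{k}|_{I},
\text{ with } \sigma \text{ standard} \}. $$
We check the three hypotheses of Lemma \ref{count}.

(1) \emph{Each $A_{k}$ is infinite.} For $n \geq 0$, the restriction of
$x^{n}$ to $I$ is the standard map $t \mapsto t/2^{n}$. The vertices
$x^{n}y^{k}|_{I}$ thus lie in $A_{k}$, and they have distinct images
$[0, 2^{-n-1})$.

(2) \emph{The $A_{k}$ are pairwise disjoint.} Suppose that
$\sigma y^{k} = \tau y^{l}$ on $I$, with $\sigma$ and $\tau$ standard.
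Taking images gives $\sigma(I) = \tau(I)$, so $\sigma = \tau$. Hence
$y^{k} = y^{l}$ on $I$, and comparing slopes at $0$ gives $k = l$.

(3) \emph{Finitely many edges leave $A_{k}$.} The neighbors of a vertex
$\sigma y^{k}|_{I}$ of $A_{k}$ are the vertices $(s\sigma) y^{k}|_{I}$ with
$s \in S$. They all lie in $A_{k}$ unless some $s\sigma$ fails to be
standard. As $S$ is finite, Lemma \ref{standard} shows that this happens
for only finitely many $\sigma$. Each of the corresponding vertices meets
finitely many edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{big} to $F$, $T$, and $V$, noting that
$F_{I} = F_{[0,1/2]}$ and $T_{I} = T_{[0,1/2]}$ by continuity.
\end{proof}

The set $A_{0}$ is the set $A$ of the introduction. In
\cite[Proposition 3.2]{Farley} its elements are described as the cosets
that are affine on $I$, which for $T$ and $V$ should be read as
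``standard''. Indeed, the infinitely many translations $t \mapsto t + d$,
with $d \in (0,1/2)$ dyadic, are affine vertices, and $x$ carries each of
them to a vertex that is not affine.

\end{document}
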